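\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[left=1.4in,top=1in,right=1.4in,bottom=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintro}{Theorem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Nord}{N^{\mathrm{ord}}}
\newcommand{\linedef}[1]{\textsf{#1}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\disc}{disc}

\begin{document}

\title[Almost no abelian surface is a Jacobian]{Almost no abelian surface
over a finite field is a Jacobian}
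\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We count abelian surfaces over $\F_q$ up to isomorphism, with no
polarization specified. Every moduli space of polarized abelian surfaces has
dimension $3$, but we show that there are $\gg q^3\log q$ abelian surfaces
over $\F_q$. Hence the proportion that are Jacobians, or that have a
polarization of bounded degree, tends to $0$ with $q$. We also show that
determining the exponent of growth for ordinary surfaces is equivalent to
determining the exponent of growth of the average class number of real
quadratic fields.
\end{abstract}

\maketitle

\section*{Introduction}

Over a finite field $\F_q$, a theorem of Zarhin~\cite{zarhin} says that the
abelian varieties of a given dimension fall into finitely many isomorphism
classes, even if no bound is placed on the degree of a polarization. Write
$N(q)$ for the number of $\F_q$-isomorphism classes of abelian surfaces over
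$\F_q$, and $\Nord(q)$ for the number of ordinary ones. The most familiar of
these surfaces are the Jacobians of curves of genus $2$, whose number is of
order $q^3$. Up to isogeny they account for almost everything: by the count
of DiPippo and Howe~\cite{DH} and the classification of Howe, Nart, and
Ritzenthaler~\cite{HNR}, the proportion of isogeny classes of abelian
surfaces that contain a Jacobian tends to $1$ as $q\to\infty$.

In this note, we answer the same question for isomorphism classes, where the
limiting proportion turns out to be $0$.

\begin{theoremintro}\label{thm:main}
There is an absolute constant $c>0$ such that, for every prime power $q$,
\[
N(q)\geq \Nord(q)\geq c\,q^3\log q .
\]
For each fixed $e\geq 1$, the proportion of abelian surfaces over $\F_q$ that
admit a polarization of degree at most $e$ over $\F_q$ is $O_e(1/\log q)$. In
particular, the proportion that are Jacobians of curves over $\F_q$ is
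$O(1/\log q)$.
\end{theoremintro}

\noindent We do not determine the true order of growth of $N(q)$, and our
second result locates the difficulty. Let $h(d)$ be the class number of the
real quadratic field of discriminant $d$, and put
\[
H(x)=\sum_{d\leq x}h(d),\qquad
\theta=\limsup_{x\to\infty}\frac{\log H(x)}{\log x}.
\]
Here and below, sums over $d$ run through the discriminants of real quadratic
fields. One has $1\leq\theta\leq 3/2$. The average size of class numbers of
indefinite binary forms is a problem going back to Gauss, and a conjecture of
Hooley~\cite{hooley} predicts that $\theta=1$. As far as we know, even the
inequality $\theta<3/2$ is open.

\begin{theoremintro}\label{thm:exponent}
For every $\eps>0$ and every prime power $q$,
\[
q^{2-\eps}H(q/4)\ \ll_\eps\ \Nord(q)\ \ll_\eps\
q^{3+\eps}\sum_{d\leq 16q}\frac{h(d)}{d}.
\]
Consequently $\limsup_{q\to\infty}\log\Nord(q)/\log q=2+\theta$.
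\end{theoremintro}

\noindent Thus $\Nord(q)\ll_\eps q^{7/2+\eps}$ unconditionally, and
$\Nord(q)=q^{3+o(1)}$ if and only if $\theta=1$.

The closest earlier work is that of Lipnowski and Tsimerman~\cite{LT}, who
compare the polarized and unpolarized counts in the opposite regime, with the
field fixed and the dimension growing. They find that principally polarized
abelian varieties can far outnumber unpolarized ones, because one variety can
carry very many polarizations. Inside a single ordinary isogeny class, the
varieties are described by lattices following Deligne~\cite{deligne}, and
their polarizations following Howe~\cite{howe}. Marseglia~\cite{marseglia}
turned this description into algorithms. That the principally polarized
members are counted by quotients of class numbers is a theme of Shankar and
Tsimerman~\cite{ST} and of Howe~\cite{howe-variations}, and our
Proposition~\ref{prop:ratio} is a variant that holds for all endomorphism
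rings at once. We know of no earlier lower bound for $N(q)$ of larger order
than $q^3$.

The proof of Theorem~\ref{thm:main} rests on an invariant of the zeta
function. If $\pi$ is the Frobenius of a simple ordinary abelian surface,
then $F=\Q(\pi+q/\pi)$ is a real quadratic field, and the narrow class group
of $F$ obstructs the existence of principal polarizations. By genus theory,
this group is large when many primes ramify in $F$; this is the classical
reason that $H(x)\gg x\log x$. The ramification of a prime $\ell$ can be
forced by a condition on the Galois action on the $\ell^2$-torsion. We count
the principally polarized surfaces satisfying many such conditions using an
effective Chebotarev theorem, in the manner of Chavdarov~\cite{chavdarov} and
Kowalski~\cite{kowalski}. No lower bounds for values of $L$-functions are
needed for this theorem.

In Section~\ref{sec:isogeny}, we compare the polarized and unpolarized
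members of an ordinary isogeny class. In Section~\ref{sec:fields}, we study
how $F$ varies over the moduli space of principally polarized surfaces and
prove Theorem~\ref{thm:main}. Finally, in Section~\ref{sec:exponent}, we
estimate the sizes of isogeny classes and prove Theorem~\ref{thm:exponent}.
Throughout, $p$ is the characteristic of $\F_q$. Implied constants depend
only on their subscripts, and in particular not on $p$.

\section{Abelian surfaces in an ordinary isogeny class}\label{sec:isogeny}

Let $A$ be an abelian surface over $\F_q$. Its isogeny class is determined by
its \linedef{Weil polynomial}
\[
P(T)=T^4-aT^3+bT^2-aqT+q^2=(T^2-\beta_1T+q)(T^2-\beta_2T+q),
\]
where $\beta_1,\beta_2\in[-2\sqrt q,2\sqrt q]$. We have $|b|\leq 6q$, and $A$
is ordinary exactly when $p\nmid b$. We call
\begin{equation}\label{eq:D}
D=(\beta_1-\beta_2)^2=a^2-4b+8q
\end{equation}
the \linedef{real discriminant} of $A$. It is an integer between $0$ and
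$16q$.

Assume that $A$ is ordinary. Then $P$ has no real roots. If $D>0$, then $P$
is separable, and we put
\[
K=\Q[T]/(P)=\Q[\pi],\qquad \bar\pi=q/\pi,\qquad \beta=\pi+\bar\pi,\qquad
R=\Z[\pi,\bar\pi].
\]
If $D$ is a nonzero square, then $K$ is a product of two imaginary quadratic
fields. If $D$ is not a square, then $K$ is a quartic CM field with real
subfield $F=\Q(\beta)=\Q(\sqrt D)$.

We write $n(P)$ for the number of isomorphism classes of abelian surfaces
over $\F_q$ with Weil polynomial $P$, and $n_{\mathrm{pp}}(P)$ for the number
of isomorphism classes of principally polarized ones.

\subsection{Lattices and polarizations}
We use the following form of the results of Deligne~\cite{deligne} and
Howe~\cite[\S4]{howe}; see also~\cite[\S\S4--5]{marseglia}. For a full
lattice $\Lambda\subset K$, let $\Lambda^\dagger$ denote its dual under the
trace form.

\begin{theorem}[Deligne, Howe]\label{thm:DH}
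Let $P\in\Z[T]$ have the above shape, with $p\nmid b$ and $D>0$.
\begin{enumerate}
\item The isomorphism classes of abelian surfaces over $\F_q$ with Weil
polynomial $P$ correspond bijectively to the $R$-stable full lattices
$\Lambda\subset K$ up to multiplication by $K^\times$.
\item Suppose that $K$ is a field. There is a CM type $\Phi$ of $K$,
independent of $\Lambda$, such that the principal polarizations of the
surface attached to $\Lambda$ correspond to the elements $\xi\in K$ with
\[
\bar\xi=-\xi,\qquad
\operatorname{Im}\varphi(\xi)>0\ \text{ for all }\varphi\in\Phi,\qquad
\xi\bar\Lambda=\Lambda^\dagger .
\]
If $u\in K^\times$ satisfies $u\Lambda=\Lambda$, then $\xi$ and $u\bar u\xi$
give isomorphic polarized surfaces.
\end{enumerate}
\end{theorem}

The group $\mathbb{I}_K$ of finite id\`eles of $K$ acts on full lattices by
the rule $(x\Lambda)\otimes\Z_\ell=x_\ell(\Lambda\otimes\Z_\ell)$. This
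action preserves $R$-stability and extends the action of $K^\times$. The
stabilizer of any lattice is contained in $\widehat{\OO}_K^\times$.

\subsection{The narrow class group as an obstruction}
Let $h^+(F)$ be the order of the narrow class group $\Cl^+(F)$.

\begin{prop}\label{prop:ratio}
If $P$ is ordinary and $D$ is not a square, then
\[
n(P)\geq \tfrac14\,h^+(F)\,n_{\mathrm{pp}}(P).
\]
\end{prop}

\begin{proof}
Let $\nu\colon\mathbb{I}_K\to\Cl^+(F)$ send $x$ to the class of the ideal
defined by $x\bar x$. It is trivial on $\widehat{\OO}_K^\times$, and it is
trivial on $K^\times$ because norms from $K$ to $F$ are totally positive. By
class field theory, the norms from $K$ have index $2$ in the id\`ele class
group of $F$. The group $\Cl^+(F)$ is a quotient of the latter in which the
archimedean norms vanish. Hence the image of $\nu$ has order at least
$h^+(F)/2$.

Consider an orbit of $\mathbb{I}_K$ on the set of classes of $R$-stable
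lattices, and suppose it contains a lattice $\Lambda$ with a principal
polarization $\xi_0$. The rule $[x\Lambda]\mapsto\nu(x)$ is a well-defined
map from this orbit onto the image of $\nu$, and its fibers all have the same
size. Suppose that $x\Lambda$ has a principal polarization $\xi$. Then
\[
\xi\bar x\bar\Lambda=(x\Lambda)^\dagger=x^{-1}\Lambda^\dagger
=x^{-1}\xi_0\bar\Lambda .
\]
So $(\xi/\xi_0)\,x\bar x$ stabilizes $\bar\Lambda$ and is a unit at every
finite place. Since $\xi/\xi_0$ is a totally positive element of $F$, we get
$\nu(x)=1$. Therefore in every orbit, the proportion of surfaces admitting a
principal polarization is at most $2/h^+(F)$.

It remains to see that each surface has at most two principal polarizations
up to isomorphism. Two principal polarizations of $\Lambda$ differ by an
element of the group $U$ of totally positive $u\in F$ with
$u\Lambda=\Lambda$. They are isomorphic if they differ by an element of
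$U^2$. The group $U$ is cyclic, being a group of totally positive units of a
real quadratic field, so $[U:U^2]\leq 2$.
\end{proof}

\section{The real quadratic field of a principally polarized surface}
\label{sec:fields}

Put $s=3$ if $p\neq3$ and $s=4$ if $p=3$. Let $Y$ be the moduli scheme over
$\F_q$ of principally polarized abelian surfaces $A$ with a symplectic
isomorphism $(\Z/s)^2\times\mu_s^2\to A[s]$. For $y\in Y(\F_q)$, let $A_y$ be
the corresponding surface and $D_y$ its real discriminant. Each principally
polarized surface over $\F_q$ underlies at most $|\Sp_4(\Z/s)|$ points of
$Y(\F_q)$.

We use the following facts from Faltings and Chai~\cite[IV.5--6,
V.2]{FC}. For $k\geq 3$, the moduli scheme $\mathcal{A}_{2,k}$ of principally
polarized abelian surfaces with symplectic level $k$ structure is smooth over
$\Z[\zeta_k,1/k]$, with geometrically connected fibers of dimension $3$. It
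is the complement of a relative normal crossings divisor in a smooth proper
algebraic space. It also has a projective minimal compactification, on which
the Hodge line bundle $\omega$ extends to an ample line bundle and to which
sections of powers of $\omega$ extend. Over $\overline{\F}_q$, the scheme $Y$
is a fiber of $\mathcal{A}_{2,s}$.

\subsection{Equidistribution of Frobenius}
For $M$ prime to $6p$, let $G_q(\Z/M)$ be the set of symplectic similitudes
of $(\Z/M)^4$ with multiplier $q$. It is a coset of $\Sp_4(\Z/M)$. The
\linedef{density} of a subset $\Omega\subset G_q(\Z/M)$ is
$\delta(\Omega)=|\Omega|/|\Sp_4(\Z/M)|$.

Fix a primitive $M$th root of unity in $\overline{\F}_q$. For
$y\in Y(\F_q)$, Frobenius acts on a symplectic basis of
$A_y[M](\overline{\F}_q)$ by an element $\gamma_y\in G_q(\Z/M)$, which is
well defined up to conjugation by $\Sp_4(\Z/M)$. Its characteristic
polynomial is the Weil polynomial of $A_y$ modulo $M$.

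\begin{lemma}\label{lem:cheb}
If $\Omega\subset G_q(\Z/M)$ is stable under conjugation by $\Sp_4(\Z/M)$,
then
\[
|\{y\in Y(\F_q):\gamma_y\in\Omega\}|=\delta(\Omega)\,q^3+O(M^{10}q^{5/2}).
\]
\end{lemma}

\begin{proof}
For $\gamma\in G_q(\Z/M)$, let $V_\gamma$ be the \'etale group scheme over
$\F_q$ with geometric points $(\Z/M)^4$ on which Frobenius acts by $\gamma$.
The standard symplectic form and the chosen root of unity define a pairing
$V_\gamma\times V_\gamma\to\mu_M$ over $\F_q$. Let $Y_\gamma\to Y$ be the
finite \'etale cover parametrizing symplectic isomorphisms
$V_\gamma\to A[M]$. Its $\F_q$-points above $y$ are the symplectic bases of
$A_y[M](\overline{\F}_q)$ in which Frobenius has matrix $\gamma$. Hence
\[
\sum_{\gamma\in\Omega}|Y_\gamma(\F_q)|
=|\Sp_4(\Z/M)|\cdot|\{y\in Y(\F_q):\gamma_y\in\Omega\}|.
\]

Over $\overline{\F}_q$, each $Y_\gamma$ is a fiber of $\mathcal{A}_{2,sM}$.
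Because of the normal crossings compactification, its $\ell$-adic Betti
numbers equal those of a complex fiber. That complex manifold is an
unramified cover, of degree $|\Sp_4(\Z/M)|\leq M^{10}$, of a complex fiber of
$\mathcal{A}_{2,s}$, which has the homotopy type of a fixed finite CW
complex. So the Betti numbers of $Y_\gamma$ are $O(M^{10})$, and by
Poincar\'e duality so are those with compact support. As $Y_\gamma$ is
geometrically irreducible of dimension $3$, the trace formula and Deligne's
bound on weights~\cite{weil2} give
$|Y_\gamma(\F_q)|=q^3+O(M^{10}q^{5/2})$.
\end{proof}

For an element of $G_q(\Z/M)$, we write $a$ and $b$ for the coefficients of
its characteristic polynomial as before, and define $D$ by~\eqref{eq:D}.

\begin{lemma}\label{lem:density}
There is an absolute constant $C$ such that for every prime $\ell\nmid 6p$:
\begin{enumerate}
\item the elements of $G_q(\Z/\ell)$ with a given value of $b$ have density
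at most $C/\ell$;
\item the set $\Omega_\ell$ of elements of $G_q(\Z/\ell^2)$ with
$D\equiv0\pmod\ell$ and $D\not\equiv0\pmod{\ell^2}$ has density at least
$\ell^{-1}(1-C\ell^{-1/2})$.
\end{enumerate}
\end{lemma}

\begin{proof}
View $G_q$ as a smooth $\Z_\ell$-scheme of relative dimension $10$, with the
morphism $\chi=(a,b)\colon G_q\to\mathbb{A}^2$. Over $\overline{\F}_\ell$,
division by a square root of $q$ identifies $G_q$ with $\Sp_4$. Up to an
affine change of coordinates, $\chi$ becomes the map given by the two
fundamental characters. By Steinberg~\cite[Theorems~6.11
and~8.1]{steinberg}, every geometric fiber of $\chi$ is irreducible of
dimension $8$, and $\chi$ is smooth along a dense open subset of each fiber.
The fibers and their nonsmooth loci are cut out by equations of bounded
degree. By the Lang--Weil estimate, each fiber over a point of $\F_\ell^2$
has $\ell^8(1+O(\ell^{-1/2}))$ rational points, and $\chi$ is smooth at all
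but $O(\ell^7)$ of them. Since
$|\Sp_4(\F_\ell)|=\ell^{10}(1+O(\ell^{-2}))$, this gives (1).

The curve $D=0$ in $\mathbb{A}^2$ has $\ell$ points over $\F_\ell$, and
$\partial D/\partial b=-4$ is a unit. So there are
$\ell^9(1+O(\ell^{-1/2}))$ elements of $G_q(\F_\ell)$ at which $D$ vanishes
and has nonzero differential. Each has $\ell^{10}$ lifts to
$G_q(\Z/\ell^2)$, of which exactly $\ell^{10}-\ell^9$ have $D\neq 0$. This
gives (2).
\end{proof}

We also need a bound for the nonordinary locus that is uniform in $p$.

\begin{lemma}\label{lem:nonord}
The number of $y\in Y(\F_q)$ such that $A_y$ is not ordinary is
$O(q^{3-1/22})$.
\end{lemma}

\begin{proof}
The nonordinary locus is the zero set of the Hasse invariant, a nonzero
section of $\omega^{p-1}$. Embed the minimal compactification in projective
space by a fixed power of $\omega$. The closure of the nonordinary locus is
then a surface of degree $O(p)$, so it has $O(pq^2)$ points over $\F_q$. If
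$q\geq p^2$, this is $O(q^{5/2})$.

Suppose that $q=p$, which we may assume to be large. If $A_y$ is not
ordinary, then $b\in\{kp:|k|\leq 6\}$. Choose a prime $r$ between $q^{1/22}$
and $2q^{1/22}$, so that $r\nmid 6p$. By Lemma~\ref{lem:cheb} with $M=r$ and
Lemma~\ref{lem:density}(1), the number of such $y$ is
$O(q^3/r+r^{10}q^{5/2})=O(q^{3-1/22})$.
\end{proof}

\subsection{The average narrow class number}
Let $Y^\circ$ be the set of $y\in Y(\F_q)$ such that $A_y$ is ordinary and
$D_y$ is not a square. For $y\in Y^\circ$, put $F_y=\Q(\sqrt{D_y})$.

\begin{prop}\label{prop:average}
For all sufficiently large $q$, we have
\[
\sum_{y\in Y^\circ}h^+(F_y)\gg q^3\log q.
\]
\end{prop}

\begin{proof}
With $C$ as in Lemma~\ref{lem:density}, fix $L\geq\max(3,4C^2)$ and put
$z=q^{1/50}$. Let $\mathcal{P}$ be the set of primes $\ell\neq p$ with
$L<\ell\leq z^{1/4}$. For $\ell\in\mathcal{P}$, put
$\delta_\ell=\ell^{-1}(1-C\ell^{-1/2})>0$. For a squarefree product $m$ of
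primes in $\mathcal{P}$, put $\delta_m=\prod_{\ell\mid m}\delta_\ell$. Let
$\mathcal{M}$ be the set of such products with $1<m\leq z$.

We first show that
\begin{equation}\label{eq:mass}
\sum_{m\in\mathcal{M}}\delta_m\gg\log q.
\end{equation}
The sum of $\delta_m$ over all squarefree products of primes in $\mathcal{P}$
is $W=\prod_{\ell\in\mathcal{P}}(1+\delta_\ell)$. By Mertens' theorem and the
convergence of $\sum\ell^{-3/2}$, we have $W\gg\log z$; omitting $p$ costs at
most a factor of $2$. For large $z$, we also have
\[
\frac1W\sum_m\delta_m\log m
=\sum_{\ell\in\mathcal{P}}\frac{\delta_\ell\log\ell}{1+\delta_\ell}
\leq\tfrac14\log z+O(1)\leq\tfrac12\log z .
\]
So the products $m>z$ contribute at most $W/2$, and~\eqref{eq:mass} follows.

For $m\in\mathcal{M}$, let $Y_m$ be the set of $y\in Y(\F_q)$ such that $A_y$
is ordinary and every prime factor of $m$ divides $D_y$ exactly once. Since
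$m>1$, we have $Y_m\subset Y^\circ$. Apply Lemma~\ref{lem:cheb} with $M=m^2$
and $\Omega=\prod_{\ell\mid m}\Omega_\ell$, and discard the nonordinary
points using Lemma~\ref{lem:nonord}. This gives
\[
|Y_m|\geq\delta_m q^3-O(m^{20}q^{5/2})-O(q^{3-1/22}).
\]
Summed over $\mathcal{M}$, the error terms are
$O(z^{21}q^{5/2}+zq^{3-1/22})=o(q^3)$. By~\eqref{eq:mass}, we conclude that
$\sum_{m\in\mathcal{M}}|Y_m|\gg q^3\log q$.

On the other hand, fix $y\in Y^\circ$ and let $t$ be the number of primes
that ramify in $F_y$. If $y\in Y_m$, then every prime factor of $m$ ramifies
in $F_y$. So $y$ lies in at most $2^t$ of the sets $Y_m$. Genus theory gives
$h^+(F_y)\geq 2^{t-1}$, and therefore
\[
2\sum_{y\in Y^\circ}h^+(F_y)\geq\sum_{m\in\mathcal{M}}|Y_m|\gg q^3\log q .
\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The number of $y\in Y^\circ$ with a given Weil polynomial $P$ is at most
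$|\Sp_4(\Z/s)|\,n_{\mathrm{pp}}(P)$. Summing Proposition~\ref{prop:ratio}
over the ordinary $P$ with nonsquare $D$, we find
\[
\Nord(q)\geq\frac{1}{4\,|\Sp_4(\Z/s)|}\sum_{y\in Y^\circ}h^+(F_y).
\]
Proposition~\ref{prop:average} now gives the lower bound for large $q$.
Ordinary abelian surfaces exist over every finite field, so we can decrease
$c$ to cover the remaining $q$.

The moduli stack of abelian surfaces with a polarization of degree at most
$e$ is a separated Deligne--Mumford stack of finite type over $\Z$. By Norman
and Oort~\cite{NO}, its fibers have dimension $3$ in every characteristic.
Its coarse space therefore has $O_e(q^3)$ points over $\F_q$. The
automorphism groups have bounded order, so each of these points comes from
$O_e(1)$ isomorphism classes over $\F_q$. Hence only $O_e(q^3)$ abelian
surfaces over $\F_q$ admit such a polarization. Jacobians fall under the case
$e=1$.
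\end{proof}

\begin{remark}
The argument of Proposition~\ref{prop:ratio} works in every dimension $g$,
with $2^g$ in place of $4$. However, for $g\geq 3$ the ramified primes of a
typical totally real field of degree $g$ do not force its class group to be
large. Our method therefore does not decide whether a positive proportion of
abelian varieties of dimension $g\geq3$ admit a principal polarization.
\end{remark}

\section{The exponent of growth}\label{sec:exponent}

In this section $\eps>0$ is arbitrary, and may change by a bounded factor
from line to line. Let $K$ be a quartic CM field of discriminant $d_K$, whose
real quadratic subfield $F$ has discriminant $d$. The regulators of $K$ and
$F$ agree up to a bounded factor. So the class number formula and the
Brauer--Siegel theorem for fields of fixed degree give
\begin{equation}\label{eq:BS}
d_K^{-\eps}\ \ll_\eps\ \frac{h(K)}{h(d)\,(d_K/d)^{1/2}}\ \ll_\eps\
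d_K^{\eps}.
\end{equation}

\subsection{An upper bound for isogeny classes}
We need Yun's estimate for the number of lattices stable under an order,
which was also used to bound isogeny classes in~\cite{LT}. Let $E$ be an
\'etale $\Q_\ell$-algebra of degree at most $4$, and let
$B=\Z_\ell[\gamma]$ be an order of index $\ell^{k}$ in $\OO_E$. It follows
from the upper bound in~\cite[Theorem~1.5]{yun} that
\begin{equation}\label{eq:yun}
|\{B\text{-stable lattices }\Lambda\subset E:\OO_E\Lambda=\OO_E\}|
\leq (2\rho(k))^4\,\ell^{k},
\end{equation}
where $\rho(k)$ is the number of partitions of the integers $0,\dots,k$.
Recall that $\rho(k)=\exp(O(\sqrt k))$. When $k=0$, the left side
of~\eqref{eq:yun} equals $1$.

\begin{prop}\label{prop:upper}
Let $P$ be the Weil polynomial of an ordinary abelian surface over $\F_q$. If
$D$ is a square, possibly $0$, then $n(P)\ll_\eps q^{2+\eps}$. Otherwise,
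\[
n(P)\ll_\eps q^{2+\eps}\,h(d)/\sqrt d,
\]
where $d$ is the discriminant of $\Q(\sqrt D)$.
\end{prop}

\begin{proof}
Suppose first that $D>0$, and put $I=[\OO_K:R]$. The ring
$R=\Z[\beta][T]/(T^2-\beta T+q)$ has discriminant
\begin{equation}\label{eq:disc}
I^2d_K=D^2(4q-\beta_1^2)(4q-\beta_2^2)\leq 2^{12}q^4 .
\end{equation}
Sort the $R$-stable lattices $\Lambda$ by the ideal class of $\OO_K\Lambda$.
The id\`eles act transitively on fractional $\OO_K$-ideals, so
Theorem~\ref{thm:DH} gives
\[
n(P)\leq h(K)\prod_\ell c_\ell,
\]
where $c_\ell$ is the number of $R$-stable $\Z_\ell$-lattices that generate
$\OO_K\otimes\Z_\ell$ over $\OO_K$.

For $\ell\neq p$, we have $R\otimes\Z_\ell=\Z_\ell[\pi]$, so~\eqref{eq:yun}
applies. At $p$, the element $\beta$ is a unit, since its norm $b-2q$ is
prime to $p$. By Hensel's lemma,
$R\otimes\Z_p\cong\Z_p[\beta]\times\Z_p[\beta]$. Lattices split accordingly,
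and~\eqref{eq:yun} applies to each factor. Hence
\[
\prod_\ell c_\ell\leq I\prod_{\ell\mid I}\exp\bigl(O(\sqrt{v_\ell(I)})\bigr)
\ll_\eps I^{1+\eps}.
\]
If $D$ is not a square, the result follows from~\eqref{eq:BS}
and~\eqref{eq:disc}. If $D$ is a nonzero square, then $K$ is a product of two
imaginary quadratic fields, so $h(K)\ll_\eps d_K^{1/2+\eps}$, and the result
follows from~\eqref{eq:disc}.

Finally, suppose that $D=0$. By Deligne's theorem~\cite{deligne}, the
surfaces in question correspond to the torsion-free modules of rank $2$ over
the imaginary quadratic order $\Z[T]/(T^2-\beta_1T+q)$. Each such module is a
direct sum of two ideals~\cite[\S7]{bass}. The number of classes of ideals,
invertible or not, is $O_\eps(q^{1/2+\eps})$. Hence
$n(P)\ll_\eps q^{1+\eps}$.
\end{proof}

\subsection{Surfaces with a given real quadratic field}
For the lower bound it is enough to count surfaces with multiplication by the
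full ring of integers of $F$.

\begin{prop}\label{prop:lower}
Let $F$ be a real quadratic field of discriminant $d\leq q/4$. The number of
ordinary abelian surfaces over $\F_q$ with $\Q(\sqrt D)=F$ is
$\gg_\eps q^{2-\eps}h(d)$.
\end{prop}

\begin{proof}
Consider the elements $\beta=u+v\sqrt d$ with $u,v\in\Z$ and
\[
|u|\leq\tfrac12\sqrt q,\qquad 1\leq v\leq\tfrac12\sqrt{q/d},\qquad
p\nmid u^2-dv^2 .
\]
For a given $v$, the last condition holds for at least one of any three
consecutive values of $u$. So there are $\gg q/\sqrt d$ such elements. Both
conjugates of $\beta$ have absolute value at most $\sqrt q$. By
Theorem~\ref{thm:DH}, the polynomials $P=\Nm_{F/\Q}(T^2-\beta T+q)$ are Weil
polynomials of ordinary surfaces. They are pairwise distinct and have
$\Q(\sqrt D)=F$.

Fix one of them, and put $S=\OO_F[\pi]\supset R$ and $I=[\OO_K:S]$. Then
\[
I^2d_K=\disc S=d^2\,\Nm_{F/\Q}(4q-\beta^2)\geq 9d^2q^2,
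\]
and $I^2d_K\ll q^4$. Invertible $S$-ideals are $R$-stable lattices, so
\[
n(P)\geq|\Pic S|
=h(K)\,\frac{[\widehat{\OO}_K^\times:\widehat S^\times]}
{[\OO_K^\times:S^\times]}.
\]
The denominator is at most $[\OO_K^\times:\OO_F^\times]$, which is bounded by
an absolute constant. The numerator is at least
$I\prod_{\ell\mid I}(1-1/\ell)^4\gg_\eps I^{1-\eps}$. Using~\eqref{eq:BS}, we
obtain
\[
n(P)\gg_\eps q^{-\eps}h(d)\,(I^2d_K/d)^{1/2}\gg q^{1-\eps}\sqrt d\,h(d).
\]
Multiplying by the number of polynomials gives the result.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exponent}]
The lower bound follows by summing Proposition~\ref{prop:lower} over
$d\leq q/4$.

For the upper bound, note that a Weil polynomial is determined by the pair
$(a,D)$, where $|a|\leq4\sqrt q$ and $0\leq D\leq 16q$. There are $O(q)$
pairs with $D$ a square. If $\Q(\sqrt D)$ has discriminant $d$, then
$D=f^2d$ for an integer $f$ with $1\leq f\leq 4\sqrt{q/d}$. So $d\leq 16q$,
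and there are $O(q/\sqrt d)$ such pairs. Proposition~\ref{prop:upper} gives
\[
\Nord(q)\ll_\eps q^{3+\eps}\Bigl(1+\sum_{d\leq16q}\frac{h(d)}d\Bigr),
\]
and the term $1$ is absorbed by the term $d=5$.

Finally, $\theta\geq1$ and $H(x)\ll_\eps x^{\theta+\eps}$, so partial
summation turns the upper bound into
$\Nord(q)\ll_\eps q^{2+\theta+\eps}$. Conversely, there are arbitrarily large
$x$ with $H(x)\geq x^{\theta-\eps}$. For such an $x$, choose a prime power
$q$ between $4x$ and $8x$. The lower bound then gives
$\Nord(q)\gg_\eps q^{2+\theta-2\eps}$.
\end{proof}

\end{document}
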